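\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\capp}{cap}
\DeclareMathOperator{\interior}{int}
\newcommand{\cp}{\capp_p}
\newcommand{\lQo}{\underline{Q}_0}
\newcommand{\uQo}{\overline{Q}_0}
\newcommand{\Np}{N^{1,p}}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}

\begin{document}

\title{A short proof of the sharp capacity estimates\\ for annuli in metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small {\bf Abstract}.
We give a short proof of the estimates of Bj\"orn, Bj\"orn and Lehrb\"ack
for the variational $p$-capacity of annuli in metric spaces.
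The idea is to partition the range of a test function rather than its domain.
One argument then covers both interior and borderline exponents.
It needs only the $p$-Poincar\'e inequality, where the earlier borderline
estimates needed a stronger one, and it includes $p=1$.}

\medskip
\noindent{\small\emph{Key words and phrases}:
annulus, doubling measure, exponent sets, metric space,
Poincar\'e inequality, truncation, variational capacity.}

\medskip
\noindent{\small Mathematics Subject Classification (2020):
Primary: 31C45; Secondary: 30L99, 31C15, 31E05.}

\section{Introduction}

The purpose of this note is to simplify the proof of the main capacity
estimates in Bj\"orn--Bj\"orn--Lehrb\"ack~\cite{BBL}.
Let $1\le p<\infty$, and let $(X,d)$ be a metric space with a complete Borel
measure $\mu$ which is positive and finite on balls.
Fix $x\in X$ and let $B_r=B(x,r)$ be the open ball of radius $r$ about $x$.
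The estimates depend on the position of $p$ relative to the
\emph{exponent sets}
\begin{align*}
\lQo&=\Bigl\{q>0:\frac{\mu(B_r)}{\mu(B_R)}\lesssim\Bigl(\frac rR\Bigr)^q
   \text{ for } 0<r<R\le1\Bigr\},\\
\uQo&=\Bigl\{q>0:\frac{\mu(B_r)}{\mu(B_R)}\gtrsim\Bigl(\frac rR\Bigr)^q
   \text{ for } 0<r<R\le1\Bigr\}.
\end{align*}
The symbols $\lesssim$, $\gtrsim$ and $\simeq$ denote one- and two-sided
inequalities up to positive constants that do not depend on the radii.
The first result is Theorem~1.1 in~\cite{BBL}.

\begin{thm}\label{thm-main}
Suppose that $\mu$ is doubling and supports a $p$-Poincar\'e inequality,
and fix\/ $0<R_0<\frac14\diam X$.
\begin{enumerate}
\item For $p\in\interior\lQo$,
\begin{equation}\label{eq-a}
\cp(B_r,B_R)\simeq\frac{\mu(B_r)}{r^p},\qquad 0<2r\le R\le R_0.
\end{equation}
\item For $p\in\interior\uQo$,
\begin{equation}\label{eq-b}
\cp(B_r,B_R)\simeq\frac{\mu(B_R)}{R^p},\qquad 0<2r\le R\le R_0.
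\end{equation}
\end{enumerate}
Conversely, \eqref{eq-a} implies that $p\in\lQo$, and
\eqref{eq-b} implies that $p\in\uQo$.
\end{thm}

Its companion, Theorem~1.2 in~\cite{BBL}, concerns the harder cases
$p=\max\lQo$ and $p=\min\uQo$. It was proved there for $p>1$ under a
$p_0$-Poincar\'e inequality with $1\le p_0<p$.
That inequality implies the $p$-Poincar\'e inequality, so the following
version is more general.

\begin{thm}\label{thm-border}
Let $\mu$ and $R_0$ be as in Theorem~\ref{thm-main}.
\begin{enumerate}
\item For $p\in\lQo$ and\/ $0<2r\le R\le R_0$,
\begin{equation}\label{eq-border-a}
\frac{\mu(B_r)}{r^p}\Bigl(\log\frac Rr\Bigr)^{1-p}\lesssim\cp(B_r,B_R)
\lesssim\frac{\mu(B_R)}{R^p}\Bigl(\log\frac Rr\Bigr)^{1-p}.
\end{equation}
\item For $p\in\uQo$ and\/ $0<2r\le R\le R_0$,
\begin{equation}\label{eq-border-b}
\frac{\mu(B_R)}{R^p}\Bigl(\log\frac Rr\Bigr)^{1-p}\lesssim\cp(B_r,B_R)
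\lesssim\frac{\mu(B_r)}{r^p}\Bigl(\log\frac Rr\Bigr)^{1-p}.
\end{equation}
\end{enumerate}
Conversely, the lower bound in~\eqref{eq-border-a} implies that
$p\le\sup\lQo$, and the one in~\eqref{eq-border-b} implies that
$p\ge\inf\uQo$.
\end{thm}

Both theorems will be read off from one estimate.
Given $0<2r\le R$, let $r_k=2^kr$ and let $N\ge1$ be the integer with
$r_N\le R<r_{N+1}$. Put
\[
a(\rho)=\frac{\mu(B_\rho)}{\rho^p},\qquad a_k=a(r_k),\qquad
\La=\min\biggl\{\sum_{k=0}^{N-1}a_k\de_k^p:
   \de_k\ge0,\ \sum_{k=0}^{N-1}\de_k=1\biggr\}.
\]
This notation is kept throughout.

\begin{thm}\label{thm-key}
Suppose that $\mu$ is doubling at $x$ and supports a $p$-Poincar\'e
inequality at $x$. Let\/ $0<\theta<1<\tau$. If\/ $0<2r\le R$ and
\begin{equation}\label{eq-theta}
\mu(B_R)\le\theta\mu(B_{\tau R}),
\end{equation}
then $\cp(B_r,B_R)\simeq\La$. The comparison constants depend only on
$p$, $\theta$, $\tau$ and the doubling and Poincar\'e constants.
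\end{thm}

Let us compare this with earlier work.
Part (a) of Theorem~\ref{thm-main} essentially goes back to
Garofalo--Marola~\cite{GaMa}.
The lower bounds in~\cite{BBL} come from telescoping the mean values of a
test function $u$ over concentric balls.
This is quick for interior exponents. However, the balls overlap, and for
borderline exponents a logarithm is lost \cite[Proposition~6.3]{BBL}.
It is recovered in \cite[Proposition~7.1]{BBL} by a second argument, which
uses the $p_0$-Poincar\'e inequality, a double sum over balls and annuli,
reverse-doubling at all intermediate scales, and three applications of
H\"older's inequality.
Here we assign a ball to each \emph{level} of $u$, and use on that ball only
the energy carried by its own levels. No energy is then counted twice.
This replaces both the telescoping and the second argument.

For $p>1$, Theorem~\ref{thm-key} is a discrete form of the integral estimate
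in Bj\"orn--Bj\"orn--Lehrb\"ack~\cite[Theorem~4.2]{BBL2}, which is the closest
earlier result and has predecessors in Fabes--Jerison--Kenig~\cite{FJK} and
Holopainen--Koskela~\cite{HoKo}.
It too assumes a $p_0$-Poincar\'e inequality. In complete spaces with global
assumptions, this is supplied by the deep theorem of Keith--Zhong~\cite{KeZh},
which we do not need.
Fractional analogues have been obtained by Agarwal~\cite{Ag}, using medians
over annuli.

The ingredients of our proof are classical; what we have not found elsewhere
is their combination for this problem.
Truncating between levels and adding up the energies is Maz'ya's method,
see \cite{Maz} and Haj\l asz--Koskela~\cite{HaKo}, and the resulting
two-level inequality is of De Giorgi type.
Selecting a ball where the density of a level set crosses a threshold is
familiar from proofs of Gustin's boxing inequality, as used for the
$1$-capacity by Kinnunen--Korte--Shanmugalingam--Tuominen~\cite{KKST}.
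The upper bound uses the usual radial test functions, and the converse
statements are deduced as in \cite[Proposition~9.1]{BBL}.

Section~\ref{sect-back} contains the definitions and the textbook facts we
use. Theorem~\ref{thm-key} is proved in Section~\ref{sect-key}, and
Theorems~\ref{thm-main} and~\ref{thm-border} are derived from it in
Sections~\ref{sect-int} and~\ref{sect-border}.

\section{Background on metric spaces}\label{sect-back}

A Borel function $g\ge0$ is an \emph{upper gradient} of $u$ if
$|u(y)-u(z)|\le\int_\gamma g\,ds$ for every nonconstant rectifiable curve
$\gamma$, where $y$ and $z$ are its end points.
The space $\Np(X)$ consists of the everywhere defined $p$-integrable
functions with an upper gradient in $L^p(X)$.
Each such $u$ has a \emph{minimal $p$-weak upper gradient} $g_u$, the
a.e.\ smallest function in the $L^p$-closure of its $p$-integrable upper
gradients. It is unchanged when a constant is added to $u$, and
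$g_u\le L$ a.e.\ if $u$ is $L$-Lipschitz. It is also local: for
$u,v\in\Np_{\rm loc}(X)$,
\begin{equation}\label{eq-local}
g_u=g_v\quad\text{a.e. in }\{u=v\}.
\end{equation}
See Bj\"orn--Bj\"orn~\cite[Chapters~1 and~2]{BBbook}, in particular
Corollary~2.21 for~\eqref{eq-local}.

The \emph{variational capacity} of the annulus is
\[
\cp(B_r,B_R)=\inf_u\int_X g_u^p\,d\mu,
\]
where $u$ ranges over the \emph{admissible} functions, i.e.\ those
$u\in\Np(X)$ with $\chi_{B_r}\le u\le\chi_{B_R}$.
By~\eqref{eq-local}, one gets the same number by integrating over $B_R$ and
requiring only that $u\ge1$ in $B_r$ and $u=0$ outside $B_R$.

We call $\mu$ \emph{doubling at $x$} if $\mu(B_{2\rho})\le C_d\mu(B_\rho)$
for all $\rho>0$. It supports a \emph{$p$-Poincar\'e inequality at $x$} if
there are $C>0$ and $\lambda\ge1$ such that
\begin{equation}\label{eq-PI}
\frac1{\mu(B_\rho)}\int_{B_\rho}|v-v_{B_\rho}|\,d\mu
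\le C\rho\biggl(\frac1{\mu(B_{\lambda\rho})}
     \int_{B_{\lambda\rho}}g^p\,d\mu\biggr)^{1/p}
\end{equation}
whenever $\rho>0$, $v$ is integrable and $g$ is an upper gradient of $v$.
Here $v_B$ is the mean of $v$ over $B$.
If also $v\in\Np(X)$, then we may take $g=g_v$, by approximation.
The words ``at $x$'' are omitted when a condition holds at all points with
the same constants.

The following standard observation makes Theorem~\ref{thm-key} applicable
in the setting of Theorems~\ref{thm-main} and~\ref{thm-border}.

\begin{lem}\label{lem-theta}
If $\mu$ is doubling and supports a $p$-Poincar\'e inequality, then
\eqref{eq-theta} holds for\/ $0<R<\frac14\diam X$, with $\tau=2$ and
$\theta=1-C_d^{-3}$.
\end{lem}

\begin{proof}
Some point lies at distance more than $2R$ from $x$, so
$\mu(X\setminus B_{3R/2})>0$.
There is $y$ with $d(x,y)=3R/2$, since otherwise $0$ would be an upper
gradient of $\chi_{B_{3R/2}}$, contradicting~\eqref{eq-PI} for large $\rho$.
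Now
\[
\mu(B_{2R})\le\mu(B(y,4R))\le C_d^3\mu(B(y,R/2))
\le C_d^3\mu(B_{2R}\setminus B_R).\qedhere
\]
\end{proof}

\section{Upper and lower bounds for capacity}\label{sect-key}

Think of $\de_k$ as the amount by which a test function drops at scale $r_k$.
For the upper bound we build a function with prescribed drops.
For the lower bound we find the drops of a given function.

\begin{proof}[Proof of Theorem~\ref{thm-key}]
\emph{Upper bound.}
Given $\de_0,\dots,\de_{N-1}\ge0$ with sum $1$, the function
\[
u(y)=\sum_{k=0}^{N-1}\de_k\min\Bigl\{1,\Bigl(2-\frac{d(x,y)}{r_k}\Bigr)_+\Bigr\}
\]
is admissible. By~\eqref{eq-local}, $g_u\le\de_k/r_k$ a.e.\ in
$B_{2r_k}\setminus B_{r_k}$, and $g_u=0$ a.e.\ outside these annuli. Hence
$\int_Xg_u^p\,d\mu\le C_d\sum_k a_k\de_k^p$, and so
$\cp(B_r,B_R)\le C_d\La$.

\medskip
\emph{Lower bound.}
Let $u$ be admissible. Put $B^k=B_{r_k}$ for $0\le k<N$, and
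$B^N=B_{\tau R}$. The ratio of consecutive radii is between $2$ and $4\tau$,
so $\mu(B^{k+1})\simeq\mu(B^k)$.
For $0<t<1$, the inequality
\begin{equation}\label{eq-dense}
\mu(B^k\cap\{u>t\})>\theta\mu(B^k)
\end{equation}
holds for $k=0$, as $u=1$ in $B_r$. It fails for $k=N$,
by~\eqref{eq-theta}, as $u=0$ outside $B_R$.
Let $k(t)$ be the largest $k$ for which it holds.
Since $k(t)$ is nonincreasing in $t$, the sets
\[
I_k=\{t\in(0,1):k(t)=k\},\qquad 0\le k<N,
\]
are intervals (possibly empty or degenerate) which partition $(0,1)$.
Their lengths $\de_k$ therefore have sum $1$.

Suppose that $s<t$ both lie in $I_k$, and let $v=\min\{(u-s)_+,t-s\}$ and
$B=B^{k+1}$. Then $g_v=g_u\chi_{\{s<u<t\}}$ a.e., by~\eqref{eq-local}.
Because $k(t)=k$, we have $v=t-s$ on a subset of $B$ of measure at least
$\theta\mu(B^k)\simeq\mu(B)$.
Because $k(s)<k+1$, we have $v=0$ on a subset of $B$ of measure at least
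$(1-\theta)\mu(B)$.
On one of these two sets, $|v-v_B|\ge\frac12(t-s)$. Thus \eqref{eq-PI} gives
\[
t-s\lesssim\frac1{\mu(B)}\int_B|v-v_B|\,d\mu
\lesssim\biggl(\frac1{a_k}\int_{\{u\in I_k\}}g_u^p\,d\mu\biggr)^{1/p}.
\]
Letting $s$ and $t$ tend to the end points of $I_k$, we get
\[
a_k\de_k^p\lesssim\int_{\{u\in I_k\}}g_u^p\,d\mu,
\]
which is trivially true also when $\de_k=0$.
The sets $\{u\in I_k\}$ are pairwise disjoint, so summing over $k$ yields
$\La\lesssim\int_Xg_u^p\,d\mu$. As $u$ was an arbitrary admissible function,
$\La\lesssim\cp(B_r,B_R)$.
\end{proof}

\section{Capacity estimates for interior exponents}\label{sect-int}

Let $\mu$ and $R_0$ be as in Theorem~\ref{thm-main}.
We first express the exponent sets in terms of $a$. For $|\eps|<p$,
\begin{align}
p+\eps\in\lQo\quad&\Longleftrightarrow\quad
 a(R)\gtrsim(R/r)^\eps a(r)\quad\text{for }0<r\le R\le R_0,\label{eq-lQ}\\
p-\eps\in\uQo\quad&\Longleftrightarrow\quad
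 a(r)\gtrsim(R/r)^\eps a(R)\quad\text{for }0<r\le R\le R_0.\label{eq-uQ}
\end{align}
If $R_0=1$, these are the definitions. The value of $R_0$ only affects the
constants, since $\rho\simeq1$ and $a(\rho)\simeq1$ for $\rho$ between $1$
and $R_0$. By doubling, $a$ takes comparable values at comparable radii, so
it suffices to check the right-hand conditions for $2r\le R$.

For $0<2r\le R\le R_0$, Theorem~\ref{thm-key} and Lemma~\ref{lem-theta} give
\begin{equation}\label{eq-min}
\cp(B_r,B_R)\simeq\La\le\min\{a_0,a_{N-1}\}\simeq\min\{a(r),a(R)\},
\end{equation}
where the inequality comes from choosing $\de_0=1$ or $\de_{N-1}=1$.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The upper bounds are contained in~\eqref{eq-min}.
Minimizing $\de_k$ in the definition of $\La$ satisfy $a_k\de_k^p\le\La$,
and hence
\begin{equation}\label{eq-geom}
1=\sum_{k=0}^{N-1}\de_k\le\La^{1/p}\sum_{k=0}^{N-1}a_k^{-1/p}.
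\end{equation}
By \eqref{eq-lQ} and~\eqref{eq-uQ}, there is $\eps>0$ such that
$a_k\gtrsim2^{k\eps}a(r)$ in case~(a), and $a_k\gtrsim2^{(N-k)\eps}a(R)$ in
case~(b). Summing the geometric series shows that $\La\gtrsim a(r)$ and
$\La\gtrsim a(R)$, respectively.

Conversely, \eqref{eq-a} and \eqref{eq-min} give $a(r)\lesssim a(R)$, i.e.\
$p\in\lQo$. Likewise, \eqref{eq-b} and \eqref{eq-min} give
$a(R)\lesssim a(r)$, i.e.\ $p\in\uQo$.
\end{proof}

\begin{remark}
If only Theorem~\ref{thm-main} is wanted, the balls from
Section~\ref{sect-key} also reduce the telescoping argument of
\cite[Lemma~4.9]{BBL} to one line. An admissible $u$ has $u_{B^0}=1$ and
$u_{B^N}\le\theta$, so by doubling and~\eqref{eq-PI},
\[
1-\theta\le\sum_{k=0}^{N-1}|u_{B^k}-u_{B^{k+1}}|
\lesssim\|g_u\|_{L^p(X)}\sum_{k=0}^{N-1}a_k^{-1/p}.
\]
This can take the place of~\eqref{eq-geom}. When $a_k\simeq1$, however, it
bounds the capacity from below only by a multiple of $N^{-p}$, whereas
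$\La\simeq N^{1-p}$.
\end{remark}

\section{Capacity estimates for borderline exponents}\label{sect-border}

\begin{proof}[Proof of Theorem~\ref{thm-border}]
By convexity, the least value of $\sum_k\de_k^p$ under our constraints is
$N^{1-p}$, attained for $\de_k=1/N$. Therefore
\[
N^{1-p}\min_{0\le k<N}a_k\le\La\le N^{1-p}\max_{0\le k<N}a_k.
\]
We have $a(r)\lesssim a_k\lesssim a(R)$ if $p\in\lQo$, and
$a(R)\lesssim a_k\lesssim a(r)$ if $p\in\uQo$.
Since $N\simeq\log(R/r)$, parts (a) and (b) follow from~\eqref{eq-min}.

Conversely, the lower bound in~\eqref{eq-border-a}, combined
with~\eqref{eq-min}, gives
\[
a(R)\gtrsim(\log(R/r))^{1-p}a(r)\gtrsim(R/r)^{-\eps}a(r)
\]
for each $0<\eps<p$. So $p-\eps\in\lQo$ by~\eqref{eq-lQ}, and thus
$p\le\sup\lQo$. The lower bound in~\eqref{eq-border-b} gives the same
inequalities with $a(r)$ and $a(R)$ interchanged. Then $p+\eps\in\uQo$
by~\eqref{eq-uQ}, and thus $p\ge\inf\uQo$.
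\end{proof}

\begin{remark}
The global assumptions entered only through Lemma~\ref{lem-theta}.
Both theorems therefore hold, with the same proofs, under the pointwise
assumptions considered in~\cite{BBL}: doubling and a Poincar\'e inequality
at $x$, together with reverse-doubling at $x$, i.e.\ \eqref{eq-theta} for the
radii $R$ in question. The proofs also apply to large radii, provided that
the exponent sets are defined using that range of radii.
\end{remark}

Computing $\La$ exactly yields the estimate from \cite[Theorem~4.2]{BBL2},
now without the $p_0$-Poincar\'e inequality, and its counterpart for $p=1$.

\begin{cor}
Under the assumptions of Theorem~\ref{thm-key},
\[
\cp(B_r,B_R)\simeq
\begin{cases}
\displaystyle\biggl(\int_r^R\Bigl(\frac{\rho}{\mu(B_\rho)}\Bigr)^{1/(p-1)}
   \,d\rho\biggr)^{1-p},&\text{if }p>1,\\[3mm]
\displaystyle\inf_{r\le\rho\le R}\frac{\mu(B_\rho)}{\rho},&\text{if }p=1.
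\end{cases}
\]
\end{cor}

\begin{proof}
If $p=1$, then $\La=\min_ka_k$. If $p>1$, then H\"older's inequality gives
$\La\ge(\sum_ka_k^{1/(1-p)})^{1-p}$, and choosing $\de_k$ proportional to
$a_k^{1/(1-p)}$ shows that equality holds.
The points $r_0<\dots<r_{N-1}<R$ divide $[r,R]$ into $N$ intervals.
On the one starting at $r_k$ we have $a(\rho)\simeq a_k$ and
$\int d\rho/\rho\simeq1$. Both cases follow, since the integral in the
statement equals $\int_r^Ra(\rho)^{1/(1-p)}\,d\rho/\rho$.
\end{proof}

In particular, for $p=1$ and in the setting of Theorem~\ref{thm-main},
\eqref{eq-a} is equivalent to $1\in\lQo$, and \eqref{eq-b} is equivalent to
$1\in\uQo$. Bj\"orn--Bj\"orn--Christensen~\cite{BBC} obtained the latter
equivalence for radial weights on $\mathbf{R}^n$, and in their introduction
left its end point case open for other spaces and measures.

\begin{thebibliography}{99}

\bibitem{Ag} {\sc A. Agarwal},
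Sharp capacity estimates and volume growth for fractional Sobolev spaces,
\emph{Preprint}, 2026, arXiv:2610.24752.

\bibitem{BBbook} {\sc A. Bj\"orn and J. Bj\"orn},
\emph{Nonlinear Potential Theory on Metric Spaces},
EMS Tracts in Mathematics {\bf 17}, European Math. Soc., Z\"urich, 2011.

\bibitem{BBC} {\sc A. Bj\"orn, J. Bj\"orn and A. Christensen},
Poincar\'e inequalities and $A_p$ weights on bow-ties, arXiv:2202.07491.

\bibitem{BBL} {\sc A. Bj\"orn, J. Bj\"orn and J. Lehrb\"ack},
Sharp capacity estimates for annuli in weighted $\mathbf{R}^n$ and in metric
spaces, \emph{Math. Z.} {\bf 286} (2017), 1173--1215, arXiv:1312.1668.

\bibitem{BBL2} {\sc A. Bj\"orn, J. Bj\"orn and J. Lehrb\"ack},
Volume growth, capacity estimates, $p$-parabolicity and sharp integrability
properties of $p$-harmonic Green functions,
\emph{J. Anal. Math.} {\bf 150} (2023), 159--214, arXiv:2101.11486.

\bibitem{FJK} {\sc E. Fabes, D. Jerison and C. Kenig},
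The Wiener test for degenerate elliptic equations,
\emph{Ann. Inst. Fourier (Grenoble)} {\bf 32}:3 (1982), 151--182.

\bibitem{GaMa} {\sc N. Garofalo and N. Marola},
Sharp capacitary estimates for rings in metric spaces,
\emph{Houston J. Math.} {\bf 36} (2010), 681--695.

\bibitem{HaKo} {\sc P. Haj\l asz and P. Koskela},
Sobolev met Poincar\'e, \emph{Mem. Amer. Math. Soc.} {\bf 145}:688 (2000).

\bibitem{HoKo} {\sc I. Holopainen and P. Koskela},
Volume growth and parabolicity,
\emph{Proc. Amer. Math. Soc.} {\bf 129} (2001), 3425--3435.

\bibitem{KeZh} {\sc S. Keith and X. Zhong},
The Poincar\'e inequality is an open ended condition,
\emph{Ann. of Math.} {\bf 167} (2008), 575--599.

\bibitem{KKST} {\sc J. Kinnunen, R. Korte, N. Shanmugalingam and H. Tuominen},
Lebesgue points and capacities via the boxing inequality in metric spaces,
\emph{Indiana Univ. Math. J.} {\bf 57} (2008), 401--430.

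\bibitem{Maz} {\sc V. G. Maz'ya},
\emph{Sobolev Spaces}, Springer, Berlin, 1985.

\end{thebibliography}

\end{document}
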